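\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\IR}{\mathbb{R}}
\newcommand{\IE}{\mathbb{E}}
\newcommand{\IY}{\mathbb{Y}}
\newcommand{\Deg}{\operatorname{Deg}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{rem}[lemma]{Remark}
\newtheorem{defn}[lemma]{Definition}
\numberwithin{equation}{section}

\title[Volume growth without degree bounds]{Ollivier curvature and volume growth without degree bounds: Laplacian comparison, Hardy--Ramanujan growth and Young's lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

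\begin{abstract}
Graphs of bounded degree and non-negative Ollivier curvature are now known to grow polynomially. We study volume growth when the degree is unbounded. Our main result is that a triangle-free graph whose combinatorial Laplacian has non-negative curvature grows subexponentially: the ball of radius $r\geq 2$ around a vertex of degree $D$ has at most $\exp(C\sqrt{Dr\log r})$ vertices. Young's lattice of integer partitions shows that this is optimal up to the logarithm. If no two vertices have three common neighbors, we remove the logarithm and obtain $\exp(\sqrt{8Dr})$. For median graphs we prove an exact Bishop theorem in which the model space is the $D$-th power of Young's lattice. Triangles have to be excluded, since one triangle per edge already permits exponential growth. The proofs rest on a Laplacian comparison principle for all order convex subsets of the graph.
\end{abstract}

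\maketitle
\tableofcontents

\section{Introduction}

A lower bound on the Ricci curvature limits the volume of balls. The basic statement is the following.

\begin{theorem}[Bishop]
In a complete $n$-dimensional Riemannian manifold with non-negative Ricci curvature, no ball has larger volume than the ball of the same radius in $\IR^n$.
\end{theorem}

Ollivier asked for a counterpart for his coarse Ricci curvature (see \cite{Ol09} and \cite[Problem~L]{Ol10}). For graphs of bounded degree there has been decisive progress. Exponential bounds were given in \cite{Pa,BRT}, expanders were excluded by Salez \cite{Sa}, and subexponential growth was proved in \cite{BHM,Zh}. Polynomial growth was shown for transitive graphs by Brena, Hutchcroft and M\"unch \cite{BHM}, who have also announced the general reversible case. Proofs without transitivity were given by Bai, Cheng and Hua \cite{BCH} and by Ding, Liu and Zhou \cite{DLZ}. In all of these results the constants depend on the maximal degree.

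M\"unch and Wojciechowski \cite{MW} extended the curvature of Ollivier and of Lin, Lu and Yau \cite{LLY} to unbounded graph Laplacians. Their Laplacian comparison principle needs only the degree $D$ of one vertex $o$: non-negative curvature implies
\begin{equation}\label{eq:MW}
\Delta d(o,\cdot)\leq D.
\end{equation}
This suggests a Bishop theorem in which $D$ replaces the dimension and the remaining degrees are unrestricted. For the combinatorial Laplacian, summing \eqref{eq:MW} gives $\#B_r(o)\leq (D+1)^r$. We know of no better bound in the literature, and in fact there is none: we construct non-negatively curved graphs with equality for all $r$ (Proposition~\ref{pro:triangles}). For $D=1$, each of their edges lies in at most one triangle.

Our main theorem shows that triangles are the only source of exponential growth. Without them, the growth is governed by the partition function. Define $p_D(r)$ by
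\[
\sum_{r\geq0}p_D(r)q^r=\prod_{j\geq1}(1-q^j)^{-D}.
\]

\begin{theorem}[Volume comparison without degree bounds]\label{thm:main}
Let $G$ be a triangle-free combinatorial graph with $Ric(G)\geq0$, and let $o$ be a vertex of degree $D$.
\begin{enumerate}[(i)]
\item For all $r\geq D$,
\[
\#B_r(o)\leq\exp\Big(6\sqrt{Dr\log(er/D)}\Big).
\]
\item If no two vertices have three common neighbors, or if $G$ is the Hasse diagram of a graded lattice with least element $o$, then for all $r\geq0$,
\[
\#B_r(o)\leq\exp\big(\sqrt{8Dr}\big).
\]
\item If $G$ is a median graph, then $\#S_r(o)\leq p_D(r)$ for all $r\geq0$.
\end{enumerate}
\end{theorem}

The $D$-th Cartesian power $\IY^D$ of Young's lattice satisfies all of these hypotheses and gives equality in (iii) for every $r$ (Proposition~\ref{pro:Young}). By the theorem of Hardy and Ramanujan \cite{HR}, its balls satisfy
\[
\log\#B_r(o)\sim\pi\sqrt{2/3}\,\sqrt{Dr}.
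\]
So the power $r^{1/2}$ in (i) is optimal. In (ii), the constant $\sqrt8=2.82\ldots$ cannot be lowered below $\pi\sqrt{2/3}=2.56\ldots$. We do not know whether the logarithm in (i) is needed, nor whether (iii) holds for all triangle-free graphs.

We obtain three further results for triangle-free graphs. A negative lower curvature bound implies at most exponential growth, as on manifolds (Theorem~\ref{thm:growth}), whereas triangles permit factorial growth. Under non-negative curvature, the bottom of the spectrum is zero. Finally, Salez's theorem on expanders remains true when only the \emph{minimal} degree is bounded (Corollary~\ref{cor:spectrum}).

The starting point is that, without triangles, the monotonicity behind \eqref{eq:MW} passes to every subset which is convex for the geodesic order (Theorem~\ref{thm:comparison}). For (i), we encode vertices by lexicographically first geodesics. This encoding is due to \cite{BCH}, and a closely related recursion appears in \cite{DLZ}. In place of their degree bound we use the fact that the mean degree under the Gibbs weights $q^{d(o,\cdot)}$ is controlled by $D$ and $q$.

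For (ii), we bound the variance of $d(o,\cdot)$ under these weights by a Bochner inequality. Completing squares along $4$-cycles is a familiar method, see e.g. \cite{BCDP}. Here it works only for non-negative flows, and we produce such flows by passing to an extremal subset of the ball. Part (iii) is a combinatorial induction which reconstructs the rows of a partition.

\subsection{Discussion and comparison to manifolds}

Young's lattice is the basic example of a differential poset \cite{St}. It gives equality in \eqref{eq:MW} at every vertex, just as $\IR^n$ does in the Riemannian Laplacian comparison. Our graphs of exponential growth also give equality at every vertex. Thus \eqref{eq:MW} cannot distinguish the two types of growth, and the comparison on subsets is essential.

A graph of unbounded degree has no fixed dimension. In Young's lattice, a typical vertex at distance $r$ from the root has about $\sqrt r$ neighbors, and Theorem~\ref{thm:main} limits how much volume can be gained from such an increase. The rate $e^{C\sqrt r}$ also occurs in Riemannian geometry, in the volume bound of Munteanu and Sesum for steady Ricci solitons \cite{MS}. We use no direct connection with their result.

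Section~\ref{sec:comparison} contains the comparison principle. The three parts of Theorem~\ref{thm:main} are proved in Sections~\ref{sec:growth}, \ref{sec:Bochner} and~\ref{sec:median}. The examples are in Section~\ref{sec:examples}.

\subsection{Setup and Notation}

A \emph{graph} $G=(V,w)$ consists of a countable set $V$ with at least two elements and a symmetric weight $w:V^2\to[0,\infty)$ vanishing on the diagonal. We write $x\sim y$ if $w(x,y)>0$. Graphs are connected and locally finite, and we assume throughout that
\[
w(x,y)\geq1\qquad\text{whenever }x\sim y.
\]
The graph is \emph{combinatorial} if all these weights equal $1$. The vertex measure is the counting measure, so that
\[
\Delta f(x)=\sum_y w(x,y)(f(y)-f(x)),\qquad \Deg(x)=\sum_y w(x,y).
\]
Balls $B_r(x)$, spheres $S_r(x)$ and the class $Lip(1)$ of $1$-Lipschitz functions refer to the combinatorial distance $d$.

By \cite[Theorem~2.1]{MW}, the Ollivier curvature of an edge $x\sim y$ is
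\begin{equation}\label{eq:kappa}
\kappa(x,y)=\inf\{\Delta f(x)-\Delta f(y): f\in Lip(1),\ f(y)-f(x)=1\},
\end{equation}
and this may be taken as the definition. We write $Ric(G)\geq K$ if $\kappa\geq K$ on all edges.

Fix a root $o\in V$ and put $D:=\Deg(o)\geq1$ and $|x|:=d(o,x)$. We write $x\to y$ if $x\sim y$ and $|y|=|x|+1$. Then $y$ is an \emph{outer neighbor} of $x$, and $x$ is an \emph{inner neighbor} of $y$. The \emph{geodesic order} is defined by
\[
x\leq y\quad\Longleftrightarrow\quad |y|=|x|+d(x,y).
\]
A set $C\subseteq V$ is \emph{convex} if $x\leq z\leq y$ and $x,y\in C$ imply $z\in C$. An \emph{ideal} is a non-empty set $I$ such that $z\leq y\in I$ implies $z\in I$. Ideals are convex, and balls around $o$ are ideals. For $x\in C$ we set
\[
\Deg_+^C(x):=\sum_{y\in C,\ x\to y}w(x,y),\qquad
\Deg_-^C(x):=\sum_{u\in C,\ u\to x}w(u,x),
\]
and
\[
L_C(x):=\Deg_+^C(x)-\Deg_-^C(x).
\]
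Thus $L_C$ is the Laplacian of $|\cdot|$ in the subgraph induced by $C$. We omit the superscript if $C=V$. If $I$ is an ideal, then $\Deg_-^I=\Deg_-$ on $I$.

\section{Laplacian comparison on convex sets}\label{sec:comparison}

Passing to a convex subset may destroy a curvature bound. On triangle-free graphs, however, the effect of that bound on the distance function survives.

\begin{theorem}[Laplacian comparison on convex sets]\label{thm:comparison}
Let $G$ be triangle-free and let $C$ be convex. If $x,y\in C$ and $x\to y$, then
\[
L_C(y)\leq L_C(x)-\kappa(x,y).
\]
\end{theorem}

\begin{proof}
The sets $N_x:=B_1(x)\setminus\{y\}$ and $N_y:=B_1(y)\setminus\{x\}$ are disjoint because there are no triangles. On their union, define
\[
h(z):=\begin{cases}
|z|-|x| &\text{if } z\in C,\\
0&\text{if } z\in N_x\setminus C,\\
1&\text{if } z\in N_y\setminus C.
\end{cases}
\]
The values of $h$ lie in $\{-1,0,1\}$ on $N_x$ and in $\{0,1,2\}$ on $N_y$.

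We claim that $h$ is $1$-Lipschitz with respect to $d$. This is clear for two points of $C$, and for two points whose values differ by at most one. Two cases remain. In both, $u\in N_x$, $v\in N_y$ and $h(v)-h(u)=2$, so we have to exclude $u\sim v$.
\begin{itemize}
\item Let $u\in C$, $u\to x$ and $v\notin C$. Then $u\sim v$ would give $u\to v\to y$.
\item Let $v\in C$, $y\to v$ and $u\notin C$. Then $u\sim v$ would give $x\to u\to v$.
\end{itemize}
Either conclusion contradicts convexity, and the claim follows.

Extend $h$ to a $1$-Lipschitz function on $V$. We have $h(y)-h(x)=1$, $\Delta h(x)=L_C(x)$ and $\Delta h(y)=L_C(y)$. Now \eqref{eq:kappa} gives the assertion.
\end{proof}

For a finite ideal $I$ and $q\in(0,1)$, let
\[
Z_I(q):=\sum_{x\in I}q^{|x|}.
\]
We write $\IE_{I,q}$ and $\Var_{I,q}$ for expectation and variance under the \emph{Gibbs measure} $q^{|x|}/Z_I(q)$ on $I$, and we put $n_I(q):=\IE_{I,q}|\cdot|$.

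\begin{lemma}[Mean inner degree]\label{lem:mean}
Let $G$ be triangle-free with $Ric(G)\geq-K$, where $K\geq0$. For every finite ideal $I$ and every $q\in(0,1)$,
\[
\IE_{I,q}\Deg_-\leq\frac q{1-q}\big(D+Kn_I(q)\big).
\]
\end{lemma}

\begin{proof}
Theorem~\ref{thm:comparison}, applied along a geodesic from $o$, gives $L_I(x)\leq D+K|x|$ on $I$. Summing over the edges $x\to y$ of $I$ in two ways, we get
\[
\IE_{I,q}\Deg_-=q\,\IE_{I,q}\Deg_+^I\leq q\big(\IE_{I,q}\Deg_-+D+Kn_I(q)\big).\qedhere
\]
\end{proof}

The second consequence of the comparison principle is local.

\begin{defn}
A path $x\to y\to z$ is \emph{straight} if $y$ is the only common neighbor of $x$ and $z$. A path $x_0\to\dots\to x_l$ is straight if all its subpaths of length two are.
\end{defn}

\begin{lemma}[Straight paths]\label{lem:straight}
Let $G$ be a triangle-free combinatorial graph with $Ric(G)\geq0$. Then every edge $x\to y$ lies in at most two straight paths of length two.
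\end{lemma}

\begin{proof}
Let $U$ be the set of $u$ for which $u\to x\to y$ is straight, and let $W$ be the set of $z$ for which $x\to y\to z$ is straight. The set
\[
C:=\{v: s\leq v\leq t\text{ for some }s\in U\cup\{x\}\text{ and }t\in W\cup\{y\}\}
\]
is convex. By straightness, $y$ is the only outer neighbor of $x$ in $C$, and $x$ is the only inner neighbor of $y$ in $C$. Hence
\[
\#W-1\leq L_C(y)\leq L_C(x)\leq1-\#U.\qedhere
\]
\end{proof}

\section{Subexponential growth}\label{sec:growth}

\subsection{Encoding vertices by words}

The next lemma is a form of the counting argument in \cite{BCH,DLZ}. What matters for us is that the estimate involves only the degree of the root and the \emph{inner} degree of the endpoint.

\begin{lemma}\label{lem:code}
Let $G$ be triangle-free with $Ric(G)\geq-K$, where $K\geq0$. There is an injection from $V$ to the set of finite binary words such that the word of $v$ contains exactly $|v|$ ones and at most $D+K|v|+\Deg_-(v)$ zeros.
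\end{lemma}

\begin{proof}
Fix an enumeration of $V$. Given $v$, we update a pair $(x,I)$, where $I$ is an ideal and $x\leq v\in I$. We start from $(o,V)$. As long as $x\neq v$, the vertex $x$ has an outer neighbor in $I$. Let $y$ be the first one.
\begin{itemize}
\item If $y\leq v$, write $1$ and replace $x$ by $y$.
\item Otherwise, write $0$ and replace $I$ by $I\setminus\{z:z\geq y\}$.
\end{itemize}
By local finiteness, the procedure ends with $x=v$, after writing $|v|$ ones. The word alone determines all successive pairs $(x,I)$, so it determines $v$.

Consider the quantity $L_I(x)$. It starts at $D$ and its final value is at least $-\Deg_-(v)$. Each zero lowers it by $w(x,y)\geq1$. By Theorem~\ref{thm:comparison}, each one raises it by at most $K$. This bounds the number of zeros.
\end{proof}

\begin{theorem}[Growth of triangle-free graphs]\label{thm:growth}
Let $G$ be triangle-free.
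\begin{enumerate}[(i)]
\item If $Ric(G)\geq0$, then for all $\eps\in(0,1)$,
\begin{equation}\label{eq:Z}
\sum_{x\in V}(1-\eps)^{|x|}\leq\Big(\frac2\eps\Big)^{1+D/\eps}.
\end{equation}
In particular, $\log\#B_r(o)\leq6\sqrt{Dr\log(er/D)}$ for all $r\geq D$.
\item If $Ric(G)\geq-K$ with $K\geq1$, then $\#B_r(o)\leq4^D\big(15(K+1)\big)^{r+1}$ for all $r\geq0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose $Ric(G)\geq-K$ with $K\geq0$. Let $I=B_r(o)$, $q\in(0,1)$ and $n=n_I(q)$. Let $\zeta(v)$ be the number of zeros in the word of $v$. Lemmas~\ref{lem:mean} and~\ref{lem:code} give
\[
\IE_{I,q}\zeta\leq\frac{D+Kn}{1-q}.
\]
Let $a,b>0$ with $a+b<1$. If each one has weight $a$ and each zero has weight $b$, then the total weight of all finite binary words is $(1-a-b)^{-1}$. By injectivity and Jensen's inequality,
\begin{equation}\label{eq:Jensen}
\frac1{1-a-b}\geq\sum_{v\in I}a^{|v|}b^{\zeta(v)}
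\geq Z_I(q)\Big(\frac aq\Big)^{n}\,b^{(D+Kn)/(1-q)}.
\end{equation}

For (i), take $K=0$, $a=q=1-\eps$ and $b=\eps/2$. Letting $r\to\infty$ proves \eqref{eq:Z}. For $\eps\leq1/2$ it follows that
\[
\log\#B_r(o)\leq-r\log(1-\eps)+\Big(1+\frac D\eps\Big)\log\frac2\eps
\leq2\eps r+\frac{3D}{2\eps}\log\frac2\eps.
\]
Given $r\geq D$, put $\Lambda:=\log(er/D)\in[1,r/D]$ and $\eps:=\frac12\sqrt{D\Lambda/r}$. Then
\[
\log(2/\eps)\leq\log4+\tfrac12\log(r/D)\leq\tfrac32\Lambda,
\]
and hence $\log\#B_r(o)\leq(1+\frac92)\sqrt{Dr\Lambda}$.

For (ii), take $b=K/(K+1)$, $a=1/(2K+2)$ and $q=e^{-2}a$. Then $1-q\geq1/2$, $b\geq1/2$ and $b^{2K}\geq e^{-2}$. Thus \eqref{eq:Jensen} gives $Z_I(q)\leq(2K+2)4^D$. We conclude using $\#I\leq q^{-r}Z_I(q)$ and $2e^2<15$.
\end{proof}

This proves Theorem~\ref{thm:main}(i). For $r<D$, the bound $(D+1)^r$ can be sharpened by Lemma~\ref{lem:code}: with $K=0$, $q=a=\frac14\sqrt{r/D}$ and $b=1-2q$, inequality \eqref{eq:Jensen} gives
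\[
\log\#B_r(o)\leq(r+1)\log(1/q)+6Dq\leq C\sqrt{Dr}\qquad(1\leq r<D).
\]
So the bound stated in the abstract holds for all $r\geq2$.

\subsection{The spectrum and expanders}

Let $\mathcal E(g):=\frac12\sum_{x,y}w(x,y)(g(x)-g(y))^2$. The bottom of the spectrum $\lambda_0$ is the infimum of $\mathcal E(g)/\sum g^2$ over all finitely supported $g\neq0$. For a finite graph, $\lambda_1$ denotes the smallest positive eigenvalue of $-\Delta$.

\begin{corollary}\label{cor:spectrum}
Let $G$ be triangle-free with $Ric(G)\geq0$. Then $\lambda_0=0$. If $G$ is finite with $N\geq16$ vertices and minimal degree $D$, then
\[
\lambda_1\leq16D^2\,\frac{\log\log N}{\log N}.
\]
\end{corollary}

\begin{proof}
Let $\eps\in(0,1)$, $s=1-\eps$ and $g(x)=s^{|x|}$. By \eqref{eq:Z}, the function $g$ is summable. Lemma~\ref{lem:mean}, applied to balls with $q=s^2$, gives
\[
\mathcal E(g)=\frac{(1-s)^2}{s^2}\sum_xs^{2|x|}\Deg_-(x)
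\leq D\,\frac{(1-s)^2}{1-s^2}\sum g^2\leq D\eps\sum g^2.
\]
For $t>0$, the function $(g-t)_+$ is finitely supported and has no larger energy than $g$. Letting $t\to0$ and then $\eps\to0$ shows that $\lambda_0=0$.

Now let $G$ be finite. Choose a root of minimal degree and put $\eps:=8D\log\log N/\log N$. We have to show that $\lambda_1\leq2D\eps$. If $\eps\geq1$, this follows by testing with $1_o$. If $\eps<1$, then $2/\eps\leq\log N$, and \eqref{eq:Z} gives
\[
\sum g\leq(\log N)^{2D/\eps}=N^{1/4}.
\]
Since $\sum g^2\geq1$, we get $\sum g^2-\frac1N(\sum g)^2\geq\frac12\sum g^2$. Hence $\lambda_1\leq2D\eps$.
\end{proof}

\section{A Bochner inequality for non-negative flows}\label{sec:Bochner}

In this section, $G$ is a triangle-free combinatorial graph with $Ric(G)\geq0$. We remove the logarithm under the following condition.

\begin{defn}
A \emph{diamond} consists of two paths $x\to y\to z$ and $x\to y'\to z$ with $y\neq y'$. We say that $(G,o)$ has \emph{simple diamonds} if every diamond is determined by its middle pair $\{y,y'\}$.
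\end{defn}

This holds if no two vertices have three common neighbors. It also holds in a graded lattice, where $x$ and $z$ are the meet and the join of $y$ and $y'$.

Fix a finite ideal $I$ and $q\in(0,1)$, and let $\mu$ be the Gibbs measure. All sums below are over vertices of $I$. A \emph{flow} is a function $\theta$ on the edges $x\to y$ of $I$. We define
\[
\|\theta\|^2:=\sum_{x\to y}\mu(y)\theta(x,y)^2,\qquad
\delta\theta(x):=\sum_{u\to x}\theta(u,x)-q\sum_{x\to y}\theta(x,y).
\]
For functions on $I$ we use the inner product of $\ell^2(I,\mu)$. Since $\mu(y)=q\mu(x)$ whenever $x\to y$, we have
\begin{equation}\label{eq:parts}
\langle\delta\theta,g\rangle=\sum_{x\to y}\mu(y)\theta(x,y)\big(g(y)-g(x)\big).
\end{equation}

\begin{proposition}[Bochner inequality]\label{pro:Bochner}
Suppose that $(G,o)$ has simple diamonds. Let $g:I\to\IR$ and $\theta(x,y):=(g(y)-g(x))_+$. Then
\[
\|\delta\theta\|\geq(1-\sqrt q)\,\|\theta\|.
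\]
\end{proposition}

\begin{proof}
Expanding the square gives
\begin{equation}\label{eq:expand}
\|\delta\theta\|^2=(1+q)\|\theta\|^2+2P-2Q,
\end{equation}
where
\begin{align*}
P&:=\sum_xq^2\mu(x)\sum_{\{y,y'\}}\theta(x,y)\theta(x,y')+\sum_z\mu(z)\sum_{\{y,y'\}}\theta(y,z)\theta(y',z),\\
Q&:=\sum_{x\to y\to z}\mu(z)\theta(x,y)\theta(y,z).
\end{align*}
The inner sums in $P$ run over unordered pairs of distinct outer neighbors of $x$ and of distinct inner neighbors of $z$, respectively. All terms of $P$ and $Q$ are non-negative. Write $Q=Q_1+Q_2$, where $Q_1$ is the contribution of the straight paths.

Consider a diamond $x\to y,y'\to z$ with $z\in I$. All its vertices lie in $I$. As $t\mapsto t_+$ is non-decreasing, the differences $\theta(x,y)-\theta(y',z)$ and $\theta(x,y')-\theta(y,z)$ are both non-negative if $g(y)+g(y')\geq g(x)+g(z)$, and both non-positive otherwise. Their product is therefore non-negative, that is,
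\[
\theta(x,y)\theta(y,z)+\theta(x,y')\theta(y',z)\leq\theta(x,y)\theta(x,y')+\theta(y,z)\theta(y',z).
\]
Multiply by $\mu(z)=q^2\mu(x)$ and sum over all diamonds. Every term of $Q_2$ occurs at least once on the left. Since diamonds are simple, every term of $P$ occurs at most once on the right. Hence $Q_2\leq P$.

For a straight path $x\to y\to z$ we use
\[
2\mu(z)\theta(x,y)\theta(y,z)\leq\sqrt q\,\big(\mu(y)\theta(x,y)^2+\mu(z)\theta(y,z)^2\big).
\]
By Lemma~\ref{lem:straight}, summation gives $2Q_1\leq2\sqrt q\,\|\theta\|^2$. Inserting both estimates into \eqref{eq:expand} proves the claim.
\end{proof}

To use the proposition, we want to write the centered distance function as $\delta\theta$ with $\theta\geq0$. This can be impossible on a given ball. It is always possible on an ideal which maximizes the mean distance.

\begin{lemma}[Variance on extremal ideals]\label{lem:variance}
Suppose that $(G,o)$ has simple diamonds and that $n_J(q)\leq n_I(q)$ for all ideals $J\subseteq I$. Then
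\[
\Var_{I,q}|\cdot|\leq\frac{Dq}{(1-q)(1-\sqrt q)^2}.
\]
\end{lemma}

\begin{proof}
Let $F:=|\cdot|-n_I(q)$. We have $\langle F,1\rangle=0$, and $\langle F,1_J\rangle\leq0$ for all ideals $J\subseteq I$. If $g$ is non-decreasing along all edges $x\to y$, then its non-empty sublevel sets are ideals. So $g$ is a constant minus a non-negative combination of functions $1_J$, and $\langle F,g\rangle\geq0$. By \eqref{eq:parts} and Farkas' lemma, there is a flow $\theta\geq0$ with $\delta\theta=F$.

Among these flows, let $\theta$ minimize $\|\theta\|^2$. The constraints are affine, so the Karush--Kuhn--Tucker conditions provide a function $g$ with
\[
\theta(x,y)\geq g(y)-g(x),\qquad\text{with equality whenever }\theta(x,y)>0.
\]
Thus $\theta(x,y)=(g(y)-g(x))_+$, and Proposition~\ref{pro:Bochner} gives $\|\theta\|\leq\|F\|/(1-\sqrt q)$.

On the other hand, \eqref{eq:parts} and the Cauchy--Schwarz inequality give
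\[
\|F\|^2=\langle\delta\theta,F\rangle=\sum_{x\to y}\mu(y)\theta(x,y)\leq\|\theta\|\,\big(\IE_{I,q}\Deg_-\big)^{1/2}.
\]
Hence $\|F\|^2\leq(1-\sqrt q)^{-2}\,\IE_{I,q}\Deg_-$, and we conclude with Lemma~\ref{lem:mean}.
\end{proof}

\begin{theorem}[Hardy--Ramanujan growth]\label{thm:HR}
Suppose that $(G,o)$ has simple diamonds. Then for all $\beta>0$ and $r\geq0$,
\[
\sum_{x\in V}e^{-\beta|x|}\leq e^{2D/\beta}\qquad\text{and}\qquad\#B_r(o)\leq e^{\sqrt{8Dr}}.
\]
\end{theorem}

\begin{proof}
Let $B=B_r(o)$ with $r\geq1$, and let $N(\beta)$ be the maximum of $n_I(e^{-\beta})$ over the finitely many ideals $I\subseteq B$. Each $n_I$ is a rational function. So $N$ is continuous, and $(0,\infty)$ splits into finitely many intervals on each of which a single ideal $I$ attains the maximum. On such an interval, Lemma~\ref{lem:variance} with $q=e^{-\beta}$ gives
\[
-N'(\beta)=\Var_{I,q}|\cdot|\leq\frac{D}{8\sinh(\beta/2)\sinh^2(\beta/4)}\leq\frac{4D}{\beta^3}.
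\]
Every ideal contains $o$, so $N(\beta)\to0$ as $\beta\to\infty$. Integration yields $N(\beta)\leq2D/\beta^2$. In particular,
\[
-\frac{d}{d\beta}\log Z_B(e^{-\beta})=n_B(e^{-\beta})\leq\frac{2D}{\beta^2}.
\]
Since $Z_B(e^{-\beta})\to1$ as $\beta\to\infty$, a second integration gives $\log Z_B(e^{-\beta})\leq2D/\beta$. Letting $r\to\infty$ proves the first assertion. For the second, use $\#B\leq e^{\beta r}Z_B(e^{-\beta})$ with $\beta=\sqrt{2D/r}$.
\end{proof}

This proves Theorem~\ref{thm:main}(ii).

\section{An exact comparison for median graphs}\label{sec:median}

A combinatorial graph is \emph{median} if for any three vertices there is exactly one vertex which lies on a geodesic between each two of them. These graphs are the $1$-skeleta of CAT(0) cube complexes, and they include the Hasse diagrams of distributive lattices. In this section, $G$ is a median graph with $Ric(G)\geq0$.

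By \cite{Ba}, a median graph is a retract of a hypercube. In particular, it embeds isometrically into a hypercube, and its image is closed under the coordinatewise majority of three points. So we may regard the vertices as finite sets of \emph{labels}, with $o=\emptyset$ and $d(x,y)=\#(x\triangle y)$. The geodesic order is then inclusion, and each edge $x\to y$ adds one label. Taking majorities shows that $x\cap y$ is always a vertex, and that $x\cup y$ is a vertex whenever some vertex contains both $x$ and $y$. There are no triangles, and no two vertices have three common neighbors.

\begin{lemma}\label{lem:labels}
Whether a path is straight depends only on its sequence of labels.
\end{lemma}

\begin{proof}
Consider a path $x\to x\cup\{a\}\to x\cup\{a,b\}$. It is straight if and only if $x\cup\{b\}$ is not a vertex. Let $[b]$ be the smallest vertex containing $b$, which exists since vertices are closed under intersections. If $x\cup\{b\}$ is a vertex, then $a\notin[b]$. Conversely, if $a\notin[b]$, then $x\cup\{b\}=x\cup[b]$ is a vertex. So the path is straight exactly when $a\in[b]$.
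\end{proof}

A \emph{cone} is a finite convex set $C$ with a least element $x_0$, called its \emph{apex}. The outer neighbors of $x_0$ in $C$ are the \emph{atoms} of $C$. We put
\[
H_C:=\sum_{x\in C}q^{|x|-|x_0|},\qquad P_m:=\prod_{j=1}^m(1-q^j)^{-1}\quad(0\leq m\leq\infty),
\]
and write $\preceq$ for coefficientwise comparison of power series in $q$. Sorting partitions by their largest part gives
\begin{equation}\label{eq:partitions}
P_m=\sum_{i=0}^mq^iP_i.
\end{equation}
A \emph{fork of length} $l\geq2$ in $C$ is a pair of straight paths of length $l$ in $C$ which start at the apex, share their first edge and have different second edges. In Young's lattice, these are the first row and the first column.

\begin{lemma}[Cones with one atom]\label{lem:oneatom}
Let $m\geq1$. If a cone $C$ has at most one atom and no fork of length $m+1$, then $H_C\preceq P_m$.
\end{lemma}

\begin{proof}
We use induction on $\#C$, for all $m$ simultaneously. The case $\#C=1$ is trivial. So let $C$ have exactly one atom, and write $u:=\Deg_+^C$.

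\emph{Step 1: choosing the first row.} Let $x_0\to x_1\to\dots\to x_l$ be a straight path in $C$ from the apex. We claim that $u(x_l)\leq2$, and that the path has a straight extension in $C$ if $u(x_l)=2$.

For $l=1$, all extensions are straight because $x_1$ is the only atom, and Lemma~\ref{lem:straight} applies. For $l\geq2$, the edge $x_{l-1}\to x_l$ already lies in one straight path of length two, so there is at most one straight extension. Any other extension $x_l\to z$ closes a diamond through a second outer neighbor of $x_{l-1}$ in $C$, and this neighbor determines $z$. By induction on $l$, there is at most one such neighbor. This proves the claim.

If $u(x_1)=2$, we extend both paths of length two in a straight way for as long as $u=2$ at their endpoints. They cannot both reach length $m+1$. So in all cases we obtain a path $x_0\to\dots\to x_l$ in $C$ with
\[
1\leq l\leq m,\qquad u(x_i)\leq2\ \text{ for }i<l,\qquad u(x_l)\leq1.
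\]
For $0\leq i\leq l$, let $C_i$ be the set of $v\in C$ for which $i$ is the largest index with $x_i\leq v$. Then $C_0=\{x_0\}$, and each $C_i$ is a cone with apex $x_i$, at most one atom, and fewer elements than $C$.

\emph{Step 2: for $1\leq i\leq l$, the cone $C_i$ has no fork of length $i+1$.} Otherwise, take the least $i$ for which such a fork exists. Let $x_i=z_0\to\dots\to z_{i+1}$ be either of its paths, and let $a$ be the label of $x_{i-1}\to x_i$.

We claim that $y_j:=z_j\setminus\{a\}$ is a vertex for all $0\leq j\leq i$. This holds for $j=0$. If it first fails at $j$, then $y_{j-1}\to z_{j-1}\to z_j$ is straight. But the edge $z_{j-1}\to z_j$ lies in two other straight paths of length two. For $j=1$ these are the beginnings of the two branches of the fork. For $j\geq2$ they are $z_{j-2}\to z_{j-1}\to z_j$ and $z_{j-1}\to z_j\to z_{j+1}$. This contradicts Lemma~\ref{lem:straight} and proves the claim.

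The path $x_{i-1}=y_0\to\dots\to y_i$ lies in $C$ by convexity. It lies in $C_{i-1}$ because its vertices do not contain $a$, and it is straight by Lemma~\ref{lem:labels}. For $i=1$, this contradicts $C_0=\{x_0\}$. For $i\geq2$, the two paths obtained in this way form a fork of length $i$ in $C_{i-1}$, contradicting the choice of $i$.

\emph{Step 3: summation.} By Step~2, the induction hypothesis and \eqref{eq:partitions},
\[
H_C=\sum_{i=0}^lq^iH_{C_i}\preceq\sum_{i=0}^mq^iP_i=P_m.\qedhere
\]
\end{proof}

\begin{theorem}[Bishop comparison with Young's lattice]\label{thm:median}
Every cone $C$ with at most $k$ atoms satisfies $H_C\preceq P_\infty^k$. In particular, $\#S_r(o)\leq p_D(r)$ for all $r\geq0$.
\end{theorem}

\begin{proof}
We use induction on $k$. A cone without atoms is a single vertex. Let the atoms of $C$ arise from the apex by adding the labels $e_1,\dots,e_k$, and let $A$ be the set of vertices of $C$ which contain none of $e_2,\dots,e_k$. This is a cone with one atom. It is finite, so Lemma~\ref{lem:oneatom} applies for large $m$ and gives $H_A\preceq P_\infty$.

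For $x\in A$, let $C_x$ be the set of $v\in C$ with $v\geq x$ which do not lie above any outer neighbor of $x$ in $A$. This is a cone with apex $x$. Each of its atoms adds one of the labels $e_2,\dots,e_k$ to $x$, so $H_{C_x}\preceq P_\infty^{k-1}$. Every $v\in C$ belongs to some $C_x$: take $x$ maximal among the elements of $A$ below $v$. Hence
\[
H_C\preceq H_A\,P_\infty^{k-1}\preceq P_\infty^k.
\]
The last assertion follows by taking $C=B_r(o)$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Optimality}\label{sec:examples}

To verify the examples we use the following consequence of \cite[Theorem~2.6]{MW}. Let $x\sim y$ in a combinatorial graph, and choose a matching by edges between $B_1(x)\setminus B_1(y)$ and $B_1(y)\setminus B_1(x)$. If it leaves $\ell$ vertices of these two sets unmatched, then
\begin{equation}\label{eq:matching}
\kappa(x,y)\geq\#\big(B_1(x)\cap B_1(y)\big)-\ell.
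\end{equation}

\subsection{The model space}

The vertices of Young's lattice $\IY$ are the integer partitions, and two of them are adjacent if their diagrams differ by one box. We root the Cartesian power $\IY^D$ at the tuple of empty partitions. The curvature bound below is a form of the height function coupling for the exclusion process, see \cite{Wi}.

\begin{proposition}\label{pro:Young}
The graph $\IY^D$ is median and has non-negative curvature. Its root has degree $D$, its spheres satisfy $\#S_r(o)=p_D(r)$, and
\[
\log\#B_r(o)\sim\pi\sqrt{2Dr/3}\qquad\text{as }r\to\infty.
\]
\end{proposition}

\begin{proof}
Tuples of diagrams form a distributive lattice, so $\IY^D$ is median. The distance from the root is the total number of boxes, which gives the degree of the root and the sizes of the spheres.

Record the boundary of a diagram as a bi-infinite word in two letters, one for horizontal and one for vertical steps. An edge of $\IY$ exchanges two different letters at positions $i,i+1$. An exchange at positions $j,j+1$ with $|j-i|\geq2$ is possible at both ends of this edge or at neither, and its two results are adjacent. The same applies to moves in the other factors of $\IY^D$. Each of the two exchanges with $j=i\pm1$ is possible at exactly one end. So \eqref{eq:matching} holds with $\ell=2$ and gives $\kappa\geq0$.

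Finally, $\log p_1(r)\sim\pi\sqrt{2r/3}$ by \cite{HR}. The number $\#B_r(o)$ is a sum of polynomially many products $p_1(r_1)\cdots p_1(r_D)$ with $\sum r_i\leq r$. We have $\sum\sqrt{r_i}\leq\sqrt{Dr}$, with asymptotic equality for $r_i=\lfloor r/D\rfloor$. This gives the asymptotics.
\end{proof}

\subsection{Graphs with triangles}

\begin{example}\label{ex:words}
Let $a_1,a_2,\dots$ be positive integers. The vertices are all finite words $c_1\dots c_n$ with $1\leq c_i\leq a_i$, and the root is the empty word. We join each word to its extensions by one letter, which we call its children. We also join words of equal length which differ in exactly one position. Then $\#S_n(o)=a_1\cdots a_n$.

Let $x$ have length $n$ and let $y=xc$. The set $B_1(x)\cap B_1(y)$ consists of $x$ and its $a_{n+1}$ children. Match each neighbor $x'$ of $x$ of length $n$ with $x'c$. This leaves the $a_{n+2}$ children of $y$ and, if $n\geq1$, the parent of $x$. By \eqref{eq:matching},
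\[
\kappa(x,y)\geq\begin{cases}a_1+1-a_2&\text{if }n=0,\\ a_{n+1}-a_{n+2}&\text{if }n\geq1.\end{cases}
\]

Now let $x$ and $y$ have length $n$ and differ in position $i$. Changing position $i$ keeps us in $B_1(x)\cap B_1(y)$, and so does deleting the last letter if $i=n$. Every other operation can be applied to both words and gives adjacent results. Hence $\kappa(x,y)\geq2$.
\end{example}

\begin{proposition}[Growth in the presence of triangles]\label{pro:triangles}
\mbox{}
\begin{enumerate}[(i)]
\item Every combinatorial graph with $Ric(G)\geq0$ satisfies $\#B_r(o)\leq(D+1)^r$.
\item For every integer $D\geq1$, there is such a graph with equality for all $r$. For $D=1$, each of its edges lies in at most one triangle.
\item There is a combinatorial graph with $Ric(G)\geq-1$ and $\#S_r(o)=r!$ for all $r$.
\end{enumerate}
\end{proposition}

\begin{proof}
Summing \eqref{eq:MW}, which is \cite[Theorem~4.1]{MW}, over $B_r(o)$ shows that at most $D\,\#B_r(o)$ edges leave this ball. This gives (i). For (ii), take $a_1=D$ and $a_i=D+1$ for $i\geq2$ in Example~\ref{ex:words}. If $D=1$, the only triangles consist of a word and its two children, and they share no edges. For (iii), take $a_i=i$.
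\end{proof}

\begin{rem}
The choice of the counting measure also matters. Take layers of sizes $1,2,4,\dots$ and join consecutive layers completely. This graph is bipartite and grows exponentially. Away from the root, the simple random walk moves outwards with probability $4/5$ at every vertex. So walks started at adjacent vertices can be coupled to stay adjacent, and this is also possible at the root. Hence the normalized Laplacian has non-negative curvature, and Theorem~\ref{thm:main}(i) has no analogue for it.
\end{rem}

\end{document}
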